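\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Mb}{\overline{M}}

\title{Solubility of Additive Forms of Twice Odd Degree over Finite Extensions of $\Q_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $d=2m$ with $m\ge3$ odd, and let $K\ne\Q_2$ be a finite extension of $\Q_2$ with residue field of order $q$. We evaluate $\Gamma^*(d,K)$, the least number of variables forcing an additive form of degree $d$ over $K$ to have a nontrivial zero, whenever $m$ is prime to $q-1$. This includes every totally ramified extension. The value is $d+1$, $\frac32d$ or $\frac32d+1$, and is determined by the ramification index, by $q$, and by the quadratic defect of $-1$. When $m$ is not prime to $q-1$, we show that the value is $2d+1$ if $q\ge d^8$, and that it is $3d+1$ for $K=\Q_2(\sqrt5)$, as conjectured by Duncan and Leep.
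\end{abstract}

\section{Introduction}

An \textit{additive form} of degree $d$ over a field $K$ is a polynomial
\begin{equation}\label{eq}
a_1x_1^d+a_2x_2^d+\dots+a_sx_s^d,\qquad a_i\in K.
\end{equation}
Write $\Gamma^*(d,K)$ for the least $s$ such that all forms (\ref{eq}) have a nontrivial zero over $K$. In connection with Artin's conjecture, Davenport and Lewis \cite{DaLe} proved that $\Gamma^*(d,\Q_p)\le d^2+1$. Knapp \cite{KnQ2} found $\Gamma^*(d,\Q_2)$ for every $d$, but few exact values in even degree are known over proper extensions of $\Q_2$.

Let $d=2m$ with $m\ge3$ odd. Extending work on sextic forms \cite{Kn6,DL6}, Duncan and Leep \cite{DL} settled the six ramified quadratic extensions: $\Gamma^*(d,K)$ is $d+1$ for $\Q_2(\sqrt{-1})$ and $\Q_2(\sqrt{-5})$, and $\frac32d$ for the other four. For $K=\Q_2(\sqrt5)$ they obtained in \cite{DL5} the value $\frac32d+1$ when $3\nmid d$. When $3\mid d$ they proved $3d+1\le\Gamma^*(d,K)\le4d+1$ and conjectured that the lower bound is exact. For totally ramified extensions of arbitrary degree, Duncan \cite{Du} proved $\Gamma^*(d,K)\le\frac14d^2+3d+1$.

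Here we obtain exact values with no restriction on the ramification. Throughout, $K$ is a finite extension of $\Q_2$ with ramification index $e$ and residue field $\F$ of order $q$, and
\[
d=2m,\qquad m\ge3\text{ odd},\qquad g=\gcd(m,q-1).
\]

\begin{theorem}\label{main}
Suppose that $K\ne\Q_2$ and $g=1$. (The second condition holds for every totally ramified $K$.)
\begin{itemize}
\item If $e$ is odd, then $\Gamma^*(d,K)=\frac32d+1$.
\item If $e$ is even, $q=2$, and $-1$ is not a square modulo the $(e+2)$th power of the maximal ideal, then $\Gamma^*(d,K)=\frac32d$.
\item In all other cases, $\Gamma^*(d,K)=d+1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{large}
If $g>1$ and $q\ge(2g)^8$, then $\Gamma^*(d,K)=2d+1$.
\end{theorem}

\begin{theorem}\label{five}
If $3\mid d$, then $\Gamma^*(d,\Q_2(\sqrt5))=3d+1$.
\end{theorem}

The case $e=q=2$ of Theorem \ref{main} is the theorem of \cite{DL}, which we quote and do not reprove. Theorems \ref{main} and \ref{large} together cover every $K$ with $q\ge d^8$, and Theorem \ref{five} completes the quadratic extensions. The other cases with $g>1$ and $q<(2g)^8$ are not settled here. For each $d$ they involve only finitely many residue fields.

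As in the papers cited, we use the contractions and the normalization of Davenport and Lewis. The main difference is that we normalize with respect to all lattices in $K$ that are stable under multiplication by squares of integers, and not only the powers of the maximal ideal. This reduces the problem to configurations of a few variables, however large $d$ and $e$ are. These are treated with Hensel's Lemma and the Hilbert symbol.

\section{Preliminaries}

Let $\cO$ be the ring of integers of $K$, $U$ its unit group, $\pi$ a uniformizer, and $v$ the valuation with $v(\pi)=1$. We call $v(a)$ the \textit{level} of $a$, write $\bar a\in\F$ for the residue of $a\in\cO$, and put $\cO^2=\{x^2:x\in\cO\}$. For $a\ne0$ let
\[
\tau(a)=\sup_{x\in K}v(a-x^2),\qquad\delta(a)=\tau(a)-v(a),
\]
and let $\tau(0)=\infty$. We use the standard properties of the quadratic defect \cite[\S63A]{OM}. The number $\delta(a)$ depends only on the square class of $a$, and $\delta(ab)\ge\min(\delta(a),\delta(b))$. It is $0$ if $v(a)$ is odd, and otherwise lies in $\{1,3,\dots,2e-1,2e,\infty\}$, with $\infty$ only for squares. If $v(z)$ is odd and $0<v(z)<2e$, then $\delta(1+z)=v(z)$. In particular $\delta(-1)=e$ for odd $e$. For even $e$ we have $\delta(-1)\ge e+1$, and the condition on $-1$ in Theorem \ref{main} says that equality holds.

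In proving upper bounds, \textit{we assume that (\ref{eq}) has no nontrivial zero}. A \textit{contraction} is a sum $\sum_{i\in S}a_iu_i^d$ with $S\ne\emptyset$ and $u_i\in U$. Thus no contraction is $0$. Contractions are \textit{disjoint} if their sets $S$ are. Since $m$ is odd, the square of any element of $1+\pi\cO$ is a $d$th power, so we may multiply any summand of a contraction by such a square. If $g=1$ we may use the square of any unit, and we call this \textit{scaling}. If a contraction has a unit summand and has level $2i$ with $0<i<e$, then multiplying that summand by a suitable $(1+\pi^iz)^2$ raises the level (cf.\ \cite{Du}).

A \textit{lattice} is a compact open additive subgroup of $K$ stable under multiplication by $\cO^2$. For odd $D$ with $1\le D\le e+1$, put
\[
R_D=\cO^2+\pi^{D-1}\cO=\{x\in\cO:\tau(x)\ge D\}.
\]
This is a lattice, and a ring with unit group $R_D\cap U$. If $D\ge3$, then $R_D\cap\pi\cO=\pi^2R_{D-2}$.

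\begin{lemma}\label{class}
Every lattice has the form $aR_D$ with $a\in K^*$.
\end{lemma}
\begin{proof}
We may assume that the lattice $M$ satisfies $1\in M\subset\cO$. Then $M$ contains $\cO^2$ and hence $2\cO$, so the least odd level $D$ occurring in $M$ is at most $e+1$. Every leading term occurs in $M$ at each even level and at each odd level $\ge D$. As $M$ is open, $R_D\subset M$. Conversely, subtracting squares moves any element of $M$ into $\pi^D\cO$.
\end{proof}

Call the elements $\pi^{dj}a_i$, indexed by $j\in\Z$ and $1\le i\le s$, the \textit{terms}. For groups $N\subset M$, let $c(M,N)$ be the number of terms in $M\setminus N$. The next lemma replaces the normalization in \cite[Lemma 3]{DaLe}.

\begin{lemma}\label{norm}
Let $\cL$ be a family of compact open subgroups $M$ of $K$, each with $\pi^dM\subset M$, which is a union of finitely many orbits under $\pi^{d\Z}$. Suppose that for each $M\in\cL$ a proper subgroup $N\in\cL$ is chosen with
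\[
c(M,N)\le\kappa\log_q[M:N].
\]
Then $s\le\kappa d$. If $s=\kappa d$, there is an infinite chain $M_0\supset M_1\supset\cdots$ in which each step is a chosen pair, up to a power of $\pi^d$, and gives equality.
\end{lemma}
\begin{proof}
Use one choice for each orbit, translated by powers of $\pi^d$, and iterate. After discarding an initial segment we get a periodic chain, with $M_{i+n}=\pi^{dj}M_i$ for some $n,j\ge1$. There are $js$ terms in $M_0\setminus M_n$, and $[M_0:M_n]=q^{dj}$. Add the inequalities over one period.
\end{proof}

Until Section \ref{sec5}, $\cL$ is the family of all lattices, which qualifies by Lemma \ref{class}. Given $M$, we must find $N$. After multiplying the form by a constant and its coefficients by powers of $\pi^d$, we may assume that
\[
M=R_D,\qquad a_1,\dots,a_s\in M\setminus\pi^dM.
\]
Say that a lattice $N$ with $\pi^6M\subset N\subsetneq M$ has \textit{type} $(c,\ell)$ if $[M:N]=q^\ell$ and at most $c$ coefficients lie outside $N$. Since $d\ge6$, we then have $c(M,N)\le c$.

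Put $M'=M\cap\pi\cO$, a lattice of index $q$ in $M$. Elements of $\pi^2M$ are called \textit{deep}, and elements of $M'\setminus\pi^2M$ are called \textit{middle}. Let $k$ be the number of unit coefficients and $\nu$ the number of middle ones. If $k\le1$, then $M'$ has type $(1,1)$. So \textit{we assume that $k\ge2$}.

\section{General Lemmas}

\begin{lemma}[Hensel's Lemma]\label{hensel}~
\begin{enumerate}
\item Let $b_i,w_i\in\cO$, $P=\sum b_i$, $B=\sum b_iw_i$ and $Q=\sum b_iw_i^2$. If $v(P)>v(2B)$ and $v(PQ)>2v(2B)$, then $\sum b_i(1+\lambda w_i)^2=0$ for some $\lambda\in\pi\cO$.
\item Let $b\in U$ and $\gamma,c\in\cO$, where $v(\gamma)=2j$ and $\bar\gamma\ne\bar b$. Suppose that $v(b+\gamma+c)\ge n$, where
\[
n>e+j,\qquad n+\delta(-b\gamma)>2e.
\]
Then $by^2+\gamma z^2+c=0$ for some $y,z\in1+\pi\cO$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $\lambda=\mu P/(2B)$, where $\mu$ is a unit root of $1+\mu+PQ\mu^2/(4B^2)$. For (2), choose $w$ with $v(bw^2+\gamma)=2j+\delta(-b\gamma)$. Then $v(w)=j$, and $B=bw+\gamma$ has level $j$; when $j=0$ this is because $B^2\equiv\gamma(b+\gamma)\pmod\pi$. Apply (1) to $(b,\gamma,c)$ and $(w,1,0)$.
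\end{proof}

Let $(\ ,\ )$ be the Hilbert symbol, a nondegenerate bilinear form on $K^*/K^{*2}$. For every nonsquare $\theta$ there is a $b$ with $\delta(b)=2e-\delta(\theta)$ and $(\theta,b)=-1$ \cite[Lemma 3]{Hs}. The next lemma is a variant of Beli's description of the units represented by a binary quadratic lattice \cite[Lemma 5.1]{Be}. We include a proof.

\begin{lemma}\label{hilbert}
Let $0\ne x\in\pi\cO$ and $\rho=\min(\tau(-x),\,e+v(x)/2)$. If $(\theta,1+xu^2)=1$ for all $u\in U$, then $\delta(\theta)>2e-\rho$ or $\delta(-x\theta)>2e-\rho$.
\end{lemma}
\begin{proof}
We may assume $\rho\le2e$. Then $\rho$ is an integer, equal to $v(x)$ if $v(x)$ is odd. The identity $(1+x)(1+xz^2)=(1-xz)^2+x(1+z)^2$ shows that $(\theta,1+xz^2)=1$ for $z\in\pi\cO$ too. So $\theta$ is orthogonal to every unit $y^2+xz^2$ with $y,z\in\cO$.

We claim that $1+c$ is such a unit whenever $v(c)\ge\rho$ and $(1+c,-x)=1$. Write $-x=\xi^2+\eta$ with $v(\eta)=\tau(-x)$, where $\xi=0$ if $v(x)$ is odd and $v(\xi)=v(x)/2$ otherwise. If $v(\eta)>\rho$, then $v(2\xi)=\rho$. Hence $2\xi z-\eta z^2=c$ has a root $z\in\cO$, and $1+c=(1+\xi z)^2+xz^2$.

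Otherwise $v(\eta)=\rho$ is odd and $v(2\xi)\ge\rho$. Write $1+c=y^2+xz^2$ with $y,z\in K$, and put $t=1+\xi z$. If $v(z)<0$, then $y^2-t^2=c-2\xi z+\eta z^2$ has odd level $\rho+2v(z)$. So $y-t$ and $y+t$ have different levels, the smaller being $v(2t)$. This gives $\rho+2v(z)>2v(2t)\ge2e+2v(z)$, a contradiction. The claim follows.

Let $V$ be the image of $1+\pi^\rho\cO$ in $K^*/K^{*2}$. We have shown that $\theta$ lies in $(V\cap\langle-x\rangle^\perp)^\perp=V^\perp\langle-x\rangle$. By the fact quoted above, all elements of $V^\perp$ have $\delta>2e-\rho$.
\end{proof}

\section{Lemmas Regarding Lattices with $D<e$}\label{secint}

In this section $D\le e-1$. The ideal $\pi^2M=\pi^2\cO^2+\pi^{D+1}\cO$ of $M$ then contains $2\cO$. So $\Mb=M/\pi^2M$ is a two-dimensional vector space over $\F$, on which $\bar t^{\,2}$ acts as multiplication by $t^2$. The words \textit{independent} and \textit{span} refer to $\Mb$. The preimages of its $q+1$ lines are lattices, which we also call \textit{lines}. One of them is $M'$, and the line through $1$ is $R_{D+2}$. Elements of $M$ outside $R_{D+2}$ have $\tau=D$. Of two independent elements at least one is a unit, and therefore
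\begin{equation}\label{indep}
\tau(-BC)=D\quad\text{if $B$ and $C$ are independent.}
\end{equation}
Dependent units $A,B$ satisfy $\delta(AB)\ge D+2$.

\begin{lemma}\label{smooth}
Let $b_1,\dots,b_r$ be disjoint contractions which span $\Mb$ and have deep sum. If $w_i\in\cO$ and $\sum b_iw_i^2$ is deep, then $\sum b_iw_i\in\pi\cO$.
\end{lemma}
\begin{proof}
For $j\ge1$, replacing $y_i\in\cO$ by $y_i+\pi^jz_i$ changes $\sum b_iy_i^2$ by $\pi^{2j}\sum b_iz_i^2$ modulo $2\pi\cO$. As the $b_i$ span, successive approximation gives $y_i\equiv1$ and $w_i'\equiv w_i\pmod\pi$ with $\sum b_iy_i^2$ and $\sum b_iw_i'^2$ both in $2\pi\cO$. If $\sum b_iw_i$ were a unit, Lemma \ref{hensel}(1), applied to $b_iy_i^2$ and $w_i'/y_i$, would give a zero.
\end{proof}

For the rest of this section, $g=1$. For $c\in M\setminus\pi^2M$, let $N_1(c)$ be the line through $c$. For middle $c$, put
\[
N_2(c)=c\,\cO^2+\pi^2M',\qquad N_3(c)=c\,\cO^2+\pi^2N_2(c).
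\]
Since $2c\,\cO\subset\pi^2M'$, the set $N_2(c)$ is a lattice of index $q^2$ in $M$ containing $\pi^4M$. If $D\ge3$, then $c^2\in\pi^4\cO^2$, and $M=\cO^2+c\,\cO^2+\pi^2M$ gives
\begin{equation}\label{ideal}
N_2(c)=cM+\pi^2M'\qquad(D\ge3).
\end{equation}
We use $N_3(c)$ only when $e\ge4$. Then $2c\,\cO\subset\pi^2N_2(c)$, by (\ref{ideal}) if $D\ge3$, and because $\pi^5\cO\subset\pi^2N_2(c)$ if $D=1$. So $N_3(c)$ is a lattice of index $q^3$ containing $\pi^6M$.

Suppose that $c\in M\setminus\pi^2M$, $x\in\pi^{2j}M$, and $\delta(xc)\ge n\ge\max(D-1,1)$. Then
\begin{equation}\label{shape}
x=cw^2(1+z)\quad\text{with }z\in\pi^n\cO,\ w\in\pi^j\cO.
\end{equation}
Indeed, $1+z$ is a unit of $M$, so $v(w)<j$ would make $c$ deep. Call middle elements $c,c'$ \textit{parallel} if $\delta(cc')\ge D+1$. In that case (\ref{shape}) gives $c'\in c\,\cO^2+\pi^2cM$. Thus $c'\in N_2(c)$, and $c'\in N_3(c)$ if $D\ge3$.

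A \textit{frame} is a triple $(A,B,C)$ of disjoint, pairwise independent contractions. Reduction to $\Mb$ shows that a primitive zero of $Ax^2+By^2+Cz^2$ would consist of three units, and so would give a vanishing contraction. Hence this quadratic form is anisotropic:
\begin{equation}\label{frame}
(-AB,-BC)=-1\quad\text{for every frame, in any order.}
\end{equation}
At least two members of a frame are units. If $q=2$, the third is middle.

\begin{lemma}\label{deep}
Let $x$ be a deep contraction disjoint from a frame $(A,B,C)$.
\begin{enumerate}
\item Either $x\in\pi^4M$ or $\delta(xABC)\ge e$. In both cases $x\in\pi^2N_1(ABC)$.
\item Let $q=2$ and $e\ge3$. Either $x\in\pi^6M$ or $\delta(xABC)\ge\max(D-1,2)$. In both cases $x\in\pi^2N_2(ABC)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ and $B$ be units. Each $(A+xu^2,B,C)$ with $u\in U$ is a frame, so $(1+xu^2/A,-BC)=1$ by (\ref{frame}). By Lemma \ref{hilbert} applied to $x/A$, either $\delta(-BC)$ or $\delta(xABC)$ exceeds $2e-\rho$. If $x\in\pi^{2j}M\setminus\pi^{2j+2}M$, then $-x/(\pi^{2j}A)$ is a unit or has $\tau=D$. Hence $\rho\le\max(e+j,D+2j)$.

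For $j=1$ we get $2e-\rho\ge e-1\ge D\ge\delta(-BC)$ by (\ref{indep}). This proves the first statement of (1). For that of (2), it remains to take $j=2$, with $C$ middle. If $D\ge3$, then $v(C)\ge2$ and $2e-\rho\ge e-3\ge D-2\ge\delta(-BC)$. If $D=1$, then $2e-\rho\ge e-2\ge1$ and $\delta(-BC)=0$. The stated bound follows in each case.

The inclusions follow from (\ref{shape}). For (2), use (\ref{ideal}) if $D\ge3$, and $\pi^2M'=\pi^3\cO$ if $D=1$.
\end{proof}

\begin{lemma}\label{four}
Let $A,B,C,C'$ be disjoint contractions, with $A,B$ units and $C,C'$ middle. If $A$ and $B+C'$ are independent, then $\delta(ABCC')\ge2e-D-1\ge D+1$. In particular, if $A$ and $B$ are dependent, then $C$ and $C'$ are parallel.
\end{lemma}
\begin{proof}
For $u\in1+\pi\cO$ the triple $(A,B+C'u^2,C)$ is a frame, so $(B+C'u^2,-AC)$ does not depend on $u$. The identity
\[
(B+C')(1+BC'z^2)=B(1-C'z)^2+C'(1+Bz)^2
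\]
then gives $(1+BC'z^2,-AC)=1$ for all $z\in\pi\cO$. Apply Lemma \ref{hilbert} with $x=\pi^2BC'$ and $\theta=-AC$. By (\ref{indep}), $\rho\le D+2$ and $\delta(\theta)\le D\le2e-\rho$. Hence $\delta(ABCC')>2e-D-2$.
\end{proof}

A line missing at most one coefficient has type $(1,1)$. So in the next two proofs we assume that \textit{every line misses at least two coefficients}. The coefficients that are not deep then yield a frame. This is clear if they occupy three lines. Otherwise there are $a,a'$ on one line and $b,b'$ on another, and we take $(a,b,a'+b')$.

\begin{lemma}\label{intq}
If $g=1$, $D<e$ and $q\ge4$, there is a sublattice of type $(\ell,\ell)$ for some $\ell$.
\end{lemma}
\begin{proof}
If $k+\nu=3$, then $\pi^2N_1(ABC)$ has type $(3,3)$ by Lemma \ref{deep}. Assume $k+\nu\ge4$.

First, let $k=2$, with units $a,b$. Given two middle coefficients $c,c'$, scale $c'$ so that $a$ and $b+c'$ are independent. Then $\delta(abcc')\ge D+1$, and the frame $(a,b+c',c)$ puts all deep coefficients in $\pi^2M'$. If the middle coefficients are pairwise parallel, $N_2(c)$ has type $(2,2)$. If not, then $\delta(ab)\le D$, so $a,b$ are independent. Also $\nu=2$, since multiplying the relations for the three pairs in a triple would give $\delta(ab)\ge D+1$. Now $(a,b,c)$ and $(a,b,c')$ are frames and $\delta(cc')<e$. By Lemma \ref{deep}(1), all deep coefficients lie in $\pi^4M$, which has type $(4,4)$.

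Next, let $k=4$ and $\nu=0$. Split the units into two independent pairs. Take $A,B$ to be one pair. Contractions $C$ of one or both members of the other pair reach every line, and $q-1$ of these lines give frames. Two of them give different lines $N_1(ABC)$, so $\pi^4M$ again has type $(4,4)$.

We show that the remaining cases cannot occur. If $k\ge5$ and $\nu=0$, choose two disjoint independent pairs, and contract one of them to a middle element. So in every remaining case we have, disjointly, either three units and two middle elements, or three spanning units and one middle element. Scale the units to $b_1,b_2,b_3$ with sum in $M'$. Up to a common factor there are $q-2\ge2$ choices of residues. In the second situation at most one makes the sum deep, and we avoid it. We can then scale the middle elements to make the total deep. Choose $w_1$ with $b_1w_1^2+b_2\in M'$, put $w_2=1$ and $w_3=0$, and choose the remaining $w_i$ to make $\sum b_iw_i^2$ deep. Since $\bar b_1\ne\bar b_2$, the element $b_1w_1+b_2$ is a unit. This contradicts Lemma \ref{smooth}.
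\end{proof}

\begin{lemma}\label{int2}
If $D<e$, $q=2$ and $e\ge3$, then either there is a sublattice of type $(\ell,\ell)$ for some $\ell$, or $e$ is odd and there is one of type $(3,2)$.
\end{lemma}
\begin{proof}
By Lemma \ref{deep}, the deep coefficients lie in $\pi^2N_2(ABC)\subset\pi^2M'$. This gives type $(4,4)$ if $k+\nu\le4$. Assume $k+\nu\ge5$. The units of $M$ form two classes in $\Mb$.

First, let $k\ge4$. No two units $b,b'$ of the same class are disjoint from a frame. Otherwise $b+b'$ and $b+b'(1+\pi)^2$ would both lie in $\pi^2M'$, although their difference has level $2$. If one class contained exactly one coefficient, then $\nu\ge1$; if it contained none, then $\nu\ge2$. Either way some frame would leave two units of the other class unused. So there are coefficients $a,a'$ in one class and $b,b'$ in the other.

By (\ref{indep}), some $C=a'u^2+b'$ has level $D$. Put $C^*=a'u^2(1+\pi)^2+b'$. Then $v(C^*-C)=2$, so $\delta(CC^*)\le1$. Apply Lemma \ref{deep}(2) to the frames $(a,b,C)$ and $(a,b,C^*)$. It shows that every deep contraction disjoint from $a,a',b,b'$ lies in $\pi^6M$. If there were three more coefficients that are not deep, some of them would have deep sum. Multiplying one summand $c$ by $(1+\pi)^2$ would change this sum by $\pi^2(1+2/\pi)c\in\pi^2M\setminus\pi^4M$, a contradiction. Thus $\pi^6M$ has type $(6,6)$.

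Now let $k\le3$, so that $\nu\ge2$. Any two middle coefficients $c,c'$ are disjoint from two disjoint unit contractions $A,B$ of the same class. For $k=3$ this is the pigeonhole principle. For $k=2$, add a third middle coefficient to one unit if necessary. By Lemma \ref{four}, $c$ and $c'$ are parallel, so $N_2(c)$ has type $(k,2)$.

It remains to treat $k=3$ with $e$ even, so $e\ge4$. Fix $A$ and $B$. If $D\ge3$, the frame $(A,B+c',c)$ and (\ref{ideal}) put the deep coefficients in $\pi^2N_2(c)$. Hence $N_3(c)$ has type $(3,3)$.

If $D=1$, compare the frames $(A,B+c'u^2,c)$ for $u=1$ and $u=1+\pi$. The ratio of their second entries has $\delta=3<e$, so the deep coefficients lie in $\pi^4\cO$ by Lemma \ref{deep}(1). As $\pi^2N_2(ABC)$ has no element of level $4$ for any frame, they lie in $\pi^5\cO$. If $\nu=2$, this lattice has type $(5,5)$. If $\nu\ge3$, Lemma \ref{four} gives $\delta(ABcc')\ge6$ for all pairs. Using a third middle coefficient we get $\delta(cc')\ge6$. Then $N_3(c)\supset c\,\cO^2+\pi^5\cO$ has type $(3,3)$.
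\end{proof}

\section{Lemmas Regarding Lattices with $D\ge e$}

Here $D=e$ if $e$ is odd, and $D=e+1$ if $e$ is even. In applying Lemma \ref{hensel}(2), note that $\delta(-b\gamma)\ge D-v(\gamma)$ for $b,\gamma\in M$ with $b$ a unit. The first lemma holds for every $g$.

\begin{lemma}\label{congruent}
Suppose that the sum of some disjoint contractions lies in $\pi^2M$ if $e$ is odd, or in $M'$ if $e$ is even. Then the units among them all have the same residue.
\end{lemma}
\begin{proof}
Let $b$ be one of the units. In both cases the lattice in question equals $b\pi^2\cO^2+2\pi\cO$. So multiplying $b$ by some $(1+\pi z)^2$ moves the sum into $2\pi\cO$. A unit $\gamma$ with $\bar\gamma\ne\bar b$ would give a zero by Lemma \ref{hensel}(2), with $j=0$ and $n=e+1$.
\end{proof}

\begin{lemma}\label{odd}
If $g=1$, $D=e$ and $K\ne\Q_2$, there is a sublattice of type $(c,\ell)$ with $c\le\frac32\ell$.
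\end{lemma}
\begin{proof}
If $k+\nu\le3$, take $\pi^2M$. Assume $k+\nu\ge4$. Call a contraction \textit{balanced} if it is deep and involves a unit coefficient. Two units can be contracted into $M'$, and scaling is transitive on the nonzero classes of $M'/\pi^2M$. So a balanced contraction can be found among any four unit coefficients, and among any two unit coefficients and one middle one. We claim that
\begin{equation}\label{notwo}
\text{no deep contraction of level $2$ is disjoint from a balanced one.}
\end{equation}
Let $\gamma$ be such a contraction. If $e\ge3$, add $\gamma$ to the balanced contraction, and adjust a unit summand $b$ to reach level at least $e+1$, and then at least $e+2$. As $\gamma\in\pi^2M$, we have $\delta(-b\gamma)\ge e$, and Lemma \ref{hensel}(2) gives a zero. If $e=1$, add $\gamma t^2$ with $t\in U\cup\{0\}$ to reach $8\cO$, and use the fact that $1+8\cO$ consists of squares. This proves (\ref{notwo}).

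The deep coefficients therefore lie in $P=\pi^2M'$, which has type $(4,3)$ if $k+\nu=4$. Assume $k+\nu\ge5$. Since $\delta(-1)=e$, any three elements of $K^*$ include two, say $x,y$, with $\delta(-xy)\le e$.

Suppose that $k\le3$ and $\nu\ge3$. Then any two middle coefficients are disjoint from a balanced contraction. If $e=1$, some two contract to level $2$ by the last remark, contrary to (\ref{notwo}). If $e\ge3$, then $M'=\pi^2R_{e-2}$, so $M'/P$ is a plane as in Section \ref{secint}. Two middle coefficients independent in this plane would contract to a nonzero point of the line $\pi^2M/P$, contrary to (\ref{notwo}). So all nonunit coefficients lie on one line of $M'/P$, whose preimage has type $(3,2)$.

We may now assume $k\ge3$. Suppose that $q\ge4$. There are three units and a middle contraction disjoint from them: if $\nu=0$, then $k\ge5$ and some two units contract to level $e$. Scale the three units to have sum in $M'$. If the sum is not deep, make it so by adding the middle element, suitably scaled. The three residues are distinct, contrary to Lemma \ref{congruent}.

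Thus $q=2$ and $e\ge3$. A balanced contraction can be given level $2$, by multiplying a unit summand by $(1+\pi)^2$ if necessary. So by (\ref{notwo}) no two balanced contractions are disjoint. It follows that $k+\nu\le6$ or $(k,\nu)=(7,0)$.

Write $x\in P=\pi^4R_{e-2}$ as $x=-\pi^4\alpha^2+2\pi^2\beta$ with $\alpha,\beta\in\cO$. Then $(\bar\alpha,\bar\beta)$ are coordinates on the plane $P/\pi^2P$. Suppose that a contraction disjoint from a contraction $x\in P$ has the summand $1$. Adding $x$ and replacing $1$ by $(1+\pi^2\alpha)^2$ changes it by
\begin{equation}\label{change}
2\pi^2(\alpha+\beta).
\end{equation}
If $\bar\alpha=1$, then $v(x)=4$ and $\delta(-x)\ge e-2$. If the result then has level at least $e+3$, Lemma \ref{hensel}(2) with $\gamma=x$ gives a zero.

Let $k+\nu\le6$. Take a balanced contraction of level at least $e+2$ that uses no deep coefficient, and divide the form by one of its unit summands. If the deep coefficients spanned $P/\pi^2P$, they would have subsums with coordinates $(1,0)$ and $(1,1)$. By (\ref{change}), one of these would give a zero. So they lie on a line of $P/\pi^2P$, whose preimage has type $(6,4)$.

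Finally, let $k=7$. We have $M/\pi^2M\cong\Z/4$. All seven units are congruent modulo $\pi^2M$, for otherwise a pair and four others would give disjoint balanced contractions. Hence $\delta(a_ia_j)\ge e+2$ for these units, and after scaling they are congruent modulo $\pi^{e+2}$. Four are then congruent modulo $\pi^{e+3}$. Dividing by one of them, assume that $1=a_1\equiv a_2\equiv a_3\equiv a_4\pmod{\pi^{e+3}}$. Then
\[
a_1+a_2+a_3+a_4\equiv0,\qquad a_1+a_2+(a_3+a_4)(1+\pi)^2\equiv2\pi^2\pmod{\pi^{e+3}}.
\]
Let $x$ be a coefficient in $P\setminus\pi^2P$. If $\bar\alpha=1$, one of these two contractions gives a zero by (\ref{change}). If $(\bar\alpha,\bar\beta)=(0,1)$, then (\ref{change}) takes the second to level at least $e+3$. Lemma \ref{hensel}(2) now applies with $\gamma=a_2+a_3(1+\pi)^2$, which has level $2$. So there is no such $x$, and $\pi^2P$ has type $(7,5)$.
\end{proof}

For the rest of this section $e$ is even and $D=e+1$. Write $x\in M'=\pi^2R_{e-1}$ as $x=-\pi^2\alpha^2+2\pi\beta$ with $\alpha,\beta\in\cO$. Then $(\bar\alpha^2,\bar\beta)$ are linear coordinates on the plane $M'/\pi^2M'$. The map $\varphi(x)=\bar\alpha+\bar\beta$ is additive, and
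\begin{equation}\label{phi}
x+(1+\pi\alpha)^2-1=2\pi(\alpha+\beta).
\end{equation}

\begin{lemma}\label{evenq}
If $g=1$, $D=e+1$ and $q\ge4$, there is a sublattice of type $(2,2)$.
\end{lemma}
\begin{proof}
Three units could be scaled to have distinct residues with sum $0$, contrary to Lemma \ref{congruent}. So $k=2$, and we may take the units to be $1$ and $a$ with $1+a\in M'$. It suffices to show that the other coefficients lie on a line of $M'/\pi^2M'$.

Suppose that $c_1,c_2$ are independent there, with coordinates $(\alpha_i^2,\beta_i)\in\F^2$ and $\alpha_1\ne0$. The additive map $\F^2\to\F$ given by
\[
(t_1,t_2)\longmapsto\varphi(c_1t_1^2+c_2t_2^2)=\sum_{i=1}^2(\alpha_it_i+\beta_it_i^2)
\]
is onto. Otherwise some $\lambda\ne0$ would annihilate its image under the trace pairing. This forces $\beta_i=\lambda\alpha_i^2$ for both $i$, contrary to independence. Each fibre thus has $q\ge4$ points, at most two of which have $t_1=0$. So there are $t_1\in U$ and $t_2\in U\cup\{0\}$ with $\varphi(1+a+c_1t_1^2+c_2t_2^2)=0$. By (\ref{phi}) this contraction can be raised to level at least $e+2$. Lemma \ref{hensel}(2), with $\gamma=c_1t_1^2$ and $j=1$, gives a zero.
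\end{proof}

Now let $q=2$, and put $H=\ker\varphi$ and $h=\pi^2+2\pi$. The ring $M$ acts on $M'/\pi^2M'$ through its residue field, so $H$ is an ideal of index $4$. It contains $u^2-1$ for every unit $u$. In particular it contains $h$, and comparing indices gives $H=hM$. By (\ref{phi}), $2\in H$ if and only if $-1$ is a square modulo $\pi^{e+2}$. Thus
\begin{equation}\label{quot}
M/H\cong\Z/4\ \text{ if }\delta(-1)=e+1,\qquad M/H\cong(\Z/2)^2\ \text{ otherwise.}
\end{equation}

\begin{lemma}\label{even2}
Let $q=2$, $D=e+1$ and $e\ge4$. Either there is a sublattice of type $(\ell,\ell)$ for some $\ell$, or $\delta(-1)=e+1$ and one of the following holds:
\begin{enumerate}
\item there is a sublattice of type $(5,4)$;
\item exactly three coefficients lie outside $hM$, and they are units.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof, \textit{deep}, \textit{middle} and $\nu$ are defined with $H$ in place of $\pi^2M$. Call a set of coefficients \textit{balanced} if it contains a unit and its sum lies in $H$. Scaling does not affect this property. By (\ref{phi}), and since $e+2$ is even and less than $2e$, any contraction of a balanced set can be raised to level at least $e+3$ by adjusting any one unit $b$ in it. Elements of level $4$ in $H$ lie in $\pi^2M'=\pi^4R_{e-1}$. So Lemma \ref{hensel}(2) shows:
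\begin{quote}
$(*)$ If $b$ is a unit in a balanced set, no contraction of other members of the set has level $2$, or lies in $H$ and has level $4$.
\end{quote}

Two units and, if necessary, a middle coefficient form a balanced set. So if no balanced set exists, then $\nu=0$ and the units have no zero subsum in $M/H$. By (\ref{quot}), either $H$ has type $(2,2)$, or $M/H$ is cyclic and (2) holds.

Assume that a balanced set exists. Put $M''=M\cap\pi^3\cO=\pi^4R_{e-3}$, which has index $4$. By $(*)$, every deep contraction disjoint from a balanced set lies in $H\cap\pi^5\cO=\pi^2M''$. Hence $\pi^2M''$ has type $(k+\nu,4)$. We may therefore assume that $k+\nu\ge5$, and that $k+\nu\ge6$ if $M/H$ is cyclic.

If $k\ge4$, some balanced set contains four units. This is clear if $\nu\ge1$, since $[M':H]=2$. If $\nu=0$ and $M/H$ is not cyclic, five units contain two disjoint congruent pairs. If $\nu=0$ and $M/H$ is cyclic, two of three disjoint pairs have the same sum in $M'/H$. But two units can be contracted to level $2$, contrary to $(*)$.

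So $k\le3$ and $\nu\ge2$. Each middle coefficient then belongs to a balanced set, and so lies in $M''$ by $(*)$. If $k=2$, then $M''$ has type $(2,2)$. If $k=3$, any two middle coefficients $c,c'$ are disjoint from a balanced set: use two congruent units if $M/H$ is not cyclic, and use $\nu\ge3$ if it is. As $c+c'\in H$, we get $c+c'\in\pi^2M''$. The preimage of the line through $c$ in $M''/\pi^2M''$ has type $(3,3)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The case $e=q=2$ is \cite[Theorem 1]{DL}: among the six fields, $\delta(-1)>3$ holds exactly for $\Q_2(\sqrt{-1})$ and $\Q_2(\sqrt{-5})$. We exclude it from now on.

If $e$ is odd, Lemmas \ref{intq}, \ref{int2} and \ref{odd} allow $\kappa=\frac32$ in Lemma \ref{norm}, so $s\le\frac32d$. In the third case of the theorem, Lemmas \ref{intq}, \ref{int2}, \ref{evenq} and \ref{even2} allow $\kappa=1$, so $s\le d$.

In the second case, Lemmas \ref{int2} and \ref{even2} allow $\kappa=\frac32$, with strict inequality except for the pairs $(M,hM)$ of Lemma \ref{even2}(2). Suppose that $s=\frac32d$. After multiplying the form by a constant, the chain in Lemma \ref{norm} is $M_j=h^jR_{e+1}$, and each $M_j\setminus M_{j+1}$ contains three terms, all of level $2j$. Let $a$ be a term in $M_0\setminus M_1$. The term $\pi^da\in M_0$ has level $2m$, so it lies in $M_m$. Hence $(h/\pi^2)^m$ is a unit of $R_{e+1}$. Since $m$ is odd, $\delta(h/\pi^2)\ge e+1$. But $h/\pi^2=1+2/\pi$ has $\delta=e-1$. Therefore $s\le\frac32d-1$.

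It remains to exhibit forms without nontrivial zeros that attain these bounds. They are modelled on the examples in \cite{DL,DL5}. In the third case, take $\sum_{i=0}^{d-1}\pi^ix_i^d$.

For odd $e$, let $M=R_e$, and choose $\lambda\in\cO$ with $t^2+t+\bar\lambda$ irreducible over $\F$. Suppose that $x^2+y^2+(2\lambda-1)z^2\in\pi^2M$ with $x,y,z\in\cO$. Then $x\equiv y+z\pmod\pi$, and so $2(y^2+yz+\lambda z^2)\in\pi^2M$. As $\pi^2M$ has no element of level $e$, we get $x,y,z\in\pi\cO$. Now consider the form
\[
\sum_{j=0}^{m-1}\pi^{2j}\bigl(x_j^d+y_j^d+(2\lambda-1)z_j^d\bigr)
\]
in $\frac32d$ variables. At a primitive vector the nonunit variables contribute elements of $\pi^dM$. If block $j$ is the first to contain a unit variable, the value is therefore not in $\pi^{2j+2}M$.

In the second case, let $M=R_{e+1}$ and consider the form
\[
\sum_{j=0}^{m-2}h^j\bigl(x_j^d+y_j^d+z_j^d\bigr)+\pi^{d-2}u^d+\pi^{d-2}h\,w^d
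\]
in $\frac32d-1$ variables. Since $m-1$ is even, there is a chain
\[
M\supset hM\supset\dots\supset h^{m-1}M=\pi^{d-2}M\supset\pi^{d-2}M'\supset\pi^dM.
\]
By (\ref{quot}), block $j$ is nonzero in $h^jM/h^{j+1}M\cong\Z/4$ if it contains a unit variable. For unit $u$ and $w$, the last two terms are nonzero in the last two quotients respectively, because $h\notin\pi^2M$. As before, there is no primitive zero. \qed

\section{Large Residue Fields}

\begin{proof}[Proof of Theorem \ref{large}]
If the residue of $a\in U$ is not a $g$th power, then $\sum_{i=0}^{d-1}\pi^i(x_i^d+ay_i^d)$ has no nontrivial zero. For the upper bound, suppose that $M=R_D$ has no sublattice of type $(2\ell,\ell)$. By Lemma \ref{norm} it suffices to reach a contradiction. Note that $k\ge3$.

Let $G\subset U$ be the group of roots of unity of order dividing $n=(q-1)/g$. Its elements are $d$th powers. By the usual Gauss sum estimate, a nontrivial additive character of $\F$ has sum at most $\sqrt q$ in modulus over $G$. Since $g\ge3$ and $\sqrt q\ge16g^4$, we have
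\begin{equation}\label{numeric}
5q^{5/2}n^{-3}+8q^{7/2}n^{-4}<\tfrac23.
\end{equation}

If $D=e+1$, take three unit coefficients. The congruence $\sum a_it_i\equiv0\pmod\pi$ has at least $(n^3-q^{5/2})/q>0$ solutions in $G^3$, contrary to Lemma \ref{congruent}.

Let $D\le e$ and $\Mb=M/\pi^2M$. When $D=e$, we call $M'$ the only line. At least five coefficients are not deep, and every line misses at least three. Choose $r\in\{5,6\}$ of them, say $a_1,\dots,a_r$, so that every line still misses three, as follows. If $D=e$, take five that include three units. If $D<e$, take five with at most two on each line if possible. If this is impossible, only two lines are occupied, and we take three on each. Let $Z$ be the number of $t\in G^r$ for which $\sum a_it_i$ is deep. Then
\[
q^2Z=\sum_\psi\prod_{i=1}^r\eta_i(\psi),\qquad\eta_i(\psi)=\sum_{t\in G}\psi(a_it),
\]
where $\psi$ runs over the additive characters of $\Mb$.

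At most $5q$ nontrivial characters are trivial on a line containing one of $a_1,\dots,a_r$. For each of these, three factors have modulus at most $\sqrt q$. For any other nontrivial $\psi$, each map $x\mapsto\psi(a_ix)$ is a nontrivial character of $W/4W$, where $W$ is the ring of integers of the maximal unramified subfield of $K$. The Weil bound for Galois rings \cite{KHC,SKH} says that such a character, multiplied by any multiplicative character, has sum at most $2\sqrt q$ in modulus over the $(q-1)$th roots of unity. Hence $|\eta_i(\psi)|\le2\sqrt q$. Also $\sum_\psi|\eta_i(\psi)|^2=q^2n$. Applying the Cauchy--Schwarz inequality to two factors, we obtain
\[
|q^2Z-n^r|\le5q^{5/2}n^{r-3}+8q^{7/2}n^{r-4}.
\]
By (\ref{numeric}), $Z>n^r/(3q^2)>n^{r-3}$.

If $D=e$, Lemma \ref{congruent} shows that in any solution the units $a_it_i$ have equal residues. Their number is then even, so it is four. Any one of the corresponding $t_i$ determines $t$. Hence $Z\le n$, a contradiction.

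If $D<e$, let $Y=\{x\in\F^r:\sum x_ia_i=0\text{ in }\Mb\}$, which has dimension $r-2$. For a solution $t$ and $x\in Y$, apply Lemma \ref{smooth} with $b_i=a_it_i$ and $\bar t_i\bar w_i^2=x_i$. Squaring its conclusion gives $\sum\bar a_i^2\bar t_ix_i=0$. So $\bar t\in Y\cap Y^\perp$ for the bilinear form $\sum\bar a_i^2x_iy_i$. This form is nondegenerate on the $k'\ge3$ coordinates where $a_i$ is a unit. The projection of $Y$ to these coordinates has dimension $k'-1$ if $k'<r$, and $r-2$ if $k'=r$. This exceeds $k'/2$, so $Y\not\subset Y^\perp$. Thus $\dim(Y\cap Y^\perp)\le r-3$ and $Z\le n^{r-3}$, a contradiction.
\end{proof}

\section{The Unramified Quadratic Extension}\label{sec5}

\begin{proof}[Proof of Theorem \ref{five}]
The lower bound is in \cite[Theorem 1]{DL5}. For the upper bound take $\pi=2$. All elements of $1+4\Z_2+8\cO$ are $d$th powers, so
\begin{equation}\label{crit}
\sum_{i\in S}a_i\notin\sum_{i\in S}a_i(4\Z_2+8\cO)\qquad\text{for all }S\ne\emptyset.
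\end{equation}
We apply Lemma \ref{norm}, with $\kappa=3$, to the family $\cL$ of compact open subgroups stable under multiplication by $8\cO$. Up to a constant factor these are the groups $M=\Z_2+2^j\cO$ with $0\le j\le3$. Fix such an $M$, take $a_i\in M\setminus2^dM$, and suppose that no suitable $N$ exists. Then a subgroup $N\in\cL$ of $M$ containing $16\cO$ satisfies:
\begin{equation}\label{abund}
\begin{array}{l|cccccc}
[M:N]&2&4&8&16&32&64\\\hline
\text{coefficients outside $N$, at least}&2&4&5&7&8&10
\end{array}
\end{equation}

Put $H=4M+8\cO$. There is a subgroup $M_0\supset H$ of index $2$ in $M$ that contains every set of coefficients with sum in $H$. For $j\ge1$, take $M_0=M\cap2\cO$ and use (\ref{crit}). For $j=0$, (\ref{crit}) shows that the units in such a set have a common residue. This residue is the same for all such sets: two sets with different residues share only nonunits, so their symmetric difference would also have sum in $H=4\cO$. This gives $M_0$.

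Choose $X$ maximal among the groups $H\subset X\subset M_0$ such that the subsums of the coefficients in $X$ cover $X/H$. (The empty subsum is allowed.) Call a coefficient \textit{outer} if it is not in $M_0$, and \textit{inner} if it is in $M_0\setminus X$. No set containing an outer coefficient has sum in $X$, since otherwise its members in $X$ could be replaced so as to give a sum in $H$. Consequently:
\begin{quote}
$(**)$ If the inner subsums miss only one class $-\varepsilon$ of $M_0/X$, then every nonempty even set of outer coefficients has sum $\varepsilon\ne0$ modulo $X$. In particular there are at most three outer coefficients.
\end{quote}
By maximality, inner coefficients have order $4$ modulo $X$, and no three generate the same cyclic group modulo $X$.

Any $2^a+2^b-1$ elements of $\Z/2^a\times\Z/2^b$ have a nonempty zero subsum \cite{Ol}. As $M/X$ is a quotient of $(\Z/4)^2$, (\ref{abund}) gives a nonempty set of coefficients outside $X$ with sum in $X$. They must be inner. So $M_0/X$ has an element of order $4$. This forces $j\le1$, $H=4M$, $M_0/H\cong\Z/4\times\Z/2$ and $[X:H]\le2$. Put $L=4M_0$. Then $L\supset8\cO$, $[H:L]=2$ and $[M:L]=32$.

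We will use the following fact, which is checked directly. Given three nonzero elements of $\Z/4$, at least two of them odd, every class is a subsum involving an odd element, except the class $0$ when all three are equal.

\smallskip
\textit{Case 1: $X=H$.} The elements of order $4$ in $M_0/H$ are $\pm a,\pm a'$, say, so there are at most four inner coefficients. If there are four, then up to renaming their classes are
\[
(a,a,a',a'),\qquad(a,-a,a',-a'),\qquad\text{or}\qquad(a,-a,a',a').
\]
In each pattern the subsums miss just one class, so by $(**)$ and (\ref{abund}) there are exactly three outer coefficients. In the third pattern any two of them have sum $a'$. Hence $2b\equiv a'$ for an outer $b$, which is impossible since $a'$ has order $4$. In the first two patterns the inner coefficients generate $M_0$ over $\Z_2$ and have sum in $H$. By (\ref{crit}) their sum is not in $L$, and no coefficient lies in $H\setminus L$. So $L$ misses only seven coefficients, contrary to (\ref{abund}).

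If there are at most three inner coefficients, their zero subsum is a pair $a,-a$ modulo $H$. Take five further coefficients outside $H$. Their images in $M/(H+\Z_2a)\cong\Z/4$ are nonzero. The outer ones are odd, and at most one is inner. A nonempty subset of the five with image sum $0$ contains an outer coefficient, so its sum is $2a$ modulo $H$. Thus no two such subsets are disjoint, and all but at most one of the outer coefficients among the five have the same image. Two with the same image are congruent modulo $H$, since one subset of the other three completes each of them to image sum $0$. Four congruent ones would have sum in $H$. So there are exactly three, of class $b$ say, and one of the five is an inner $a'$. Then $2b+a'\equiv2a$, which is again impossible.

\smallskip
\textit{Case 2: $[X:H]=2$.} Now $M_0/X\cong\Z/4$, so there are exactly two inner coefficients $a,a^*$, and $a+a^*\in X$. By $(**)$, at most five coefficients lie outside $X$. By (\ref{abund}), at least three lie in $X\setminus L$, and at least two of these lie outside $H$.

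Any $x\in X\setminus H$ lies in $2M\setminus2M_0$, since $2a\notin X$. So $x$ generates $X/L\cong\Z/4$, and $a,x$ generate $M_0$. By (\ref{crit}), no set of coefficients containing $a$ and such an $x$ has sum in $L$. The fact about $\Z/4$ now shows that $a+a^*\in L$, and that the coefficients in $X\setminus L$ are all congruent modulo $L$. There are exactly three, as four would have sum in $L$. So $L$ misses at most eight coefficients.

Put $N=a(4\Z_2+8\cO)$. If $j=0$, then $N=L$, and $a+a^*\in L$ contradicts (\ref{crit}). If $j=1$, then $N\supset16\cO$ has index $2$ in $L=8\cO$. By (\ref{crit}), $a+a^*\notin N$, and no coefficient lies in $L\setminus N$. So $N$ has index $64$ and misses at most eight coefficients, contrary to (\ref{abund}).

\smallskip
Both cases are impossible. Lemma \ref{norm} therefore gives $s\le3d$.
\end{proof}

\end{document}
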